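\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\Ti{\mathbb{T}_{\rm ind}}
\def\one{\mathbf{1}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\sH{\mathsf{H}}
\def\sK{\mathsf{K}}
\def\sN{\mathsf{N}}
\def\sv{\mathsf{v}}
\def\Tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\diag{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Wave transmission in mirror symmetric random waveguides\\ beyond weak scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean power transmitted through a thin barrier placed between two random sections of a waveguide that are mirror images of each other. Borcea and Garnier computed it for weakly scattering sections. We remove this restriction. For a waveguide with $N$ modes and sections that are $s$ mean free paths long, we prove an explicit formula with relative error $O((1+s)\log^4N/N)$, uniformly in the strength of the barrier. It is an Ohm's law in which the barrier acts as a reactance, and it determines the optimal length and the largest enhancement. In the localized regime, the symmetry halves the exponential decay rate of the mean transmission. We also ask whether symmetric sections always transmit better than independent ones. We prove that they do in layered media, and we construct a waveguide in which they do not.
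\end{abstract}

\section{Introduction}

A wave that crosses many mean free paths of a random medium loses its coherence, and its mean intensity obeys radiative transfer theory \cite{Ch}. In this description, obstacles placed in series add their resistances \cite{Bee}. Surrounding a barrier with random media should then make it more opaque.

This prediction fails if the media on the two sides are mirror images. Whitney, Marconcini and Macucci \cite{WMM} explained by a semiclassical argument that the conductance of a barrier in a symmetric chaotic cavity can be greatly increased. Ch\'eron, F\'elix and Pagneux \cite{CFP} found numerically a similar effect for diffusive slabs, with an optimal slab length. It was observed with microwaves in \cite{Davy}, where the data are compared with a scaling model that has a fitted constant.

The mathematical analysis is due to Borcea and Garnier \cite{BG}. For layered media they write the mean transmitted intensity as a series of moments, and they show numerically that it exceeds the value for independent media. For waveguides, their Theorem~3 gives the first order correction to the transmissivity of the barrier. It applies to sections that are short compared with the mean free path, so it does not reach the regime of large enhancement.

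Our goal is to quantify the transmission in the same waveguide model when scattering is strong. The main result, Theorem~\ref{thm:main}, gives the mean transmissivity up to the localization length, apart from logarithmic factors, for barriers of any strength. It shows that a suitable length of symmetric disorder raises the transmissivity of a strong barrier from $\sum_j|T_{1,j}|^2$ to $\frac12\sum_j|T_{1,j}|$, where $T_{1,j}$ are its transmission coefficients. We also obtain an exact series valid at all lengths and the decay rate in the localized regime. Finally, we show that the advantage of symmetric over independent media always holds for one mode, but not in general.

We start from the splitting into even and odd waves, which is standard for symmetric cavities \cite{BM}, and from the phase averaging used for one mode in \cite{BG}. Transport equations for waveguides with backscattering are derived in \cite{GS}. Ohm's law for ordinary wires with isotropic mode coupling is obtained from a moment hierarchy in \cite{MS}, and proved in \cite{BBD} as $N\to\infty$ at fixed length. Our proof interpolates instead between the wave problem and a transport problem with complex albedo. The key point is that the interpolation error is controlled by the transmitted power itself. This gives a relative error bound, which is needed because the transmission can be arbitrarily small.

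Section~\ref{sec:1D} treats layered media, where the role of the barrier is easiest to see. Section~\ref{sec:W} contains the results for waveguides, and section~\ref{sec:sum} is a summary. The proofs are in the appendices.

\section{Transmission in randomly layered media}\label{sec:1D}

\subsection{Setup}
We use the model of \cite[Section 2]{BG}, at a fixed frequency. The barrier has strength $q\ge0$ and transmission coefficient $T_1=1/(1-iq)$. A random section has transmission coefficient $T$, and reflection coefficient $R$ on the side of the barrier. We only need that $|R|^2+|T|^2=1$ and that the phase of $R$ is uniform and independent of $|T|$.

Let $\TT$ be the mean transmitted intensity when the two sections are mirror images, and $\Ti$ its value when they are independent and identically distributed. Theorem~1 of \cite{BG} states that
\begin{equation}\label{eq:BG1}
\TT=\frac14\sum_{n\ge1}|1-w^n|^2\,\EE\big[|T|^4(1-|T|^2)^{n-1}\big],\qquad w=\frac{q-i}{q+i}.
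\end{equation}

\subsection{Transmission enhancement}
The series can be summed, and the comparison made numerically in \cite{BG} can be proved. The next theorem is derived in Appendix~\ref{ap:1D}.

\begin{thm}\label{thm:1D}
Let $Z=2|T|^{-2}-1$ and let $Z'$ be an independent copy of $Z$. Then
\begin{equation}\label{eq:1D}
\TT=\EE\Big[\re\frac1{Z-iq}\Big],\qquad
\Ti=\EE\bigg[\frac{2}{\sqrt{(Z+Z')^2+4q^2(1+q^2+ZZ')}}\bigg].
\end{equation}
Moreover, $\TT>\Ti$ for every $q\ge0$, unless $|T|$ is deterministic.
\end{thm}

Thus the symmetric system behaves like a resistance $Z$ in series with a reactance $q$. We show next that this persists in waveguides, where $Z$ becomes a deterministic matrix.

\section{Transmission in random waveguides}\label{sec:W}

\subsection{Setup}
As in \cite[Section 3]{BG}, the pressure solves the Helmholtz equation in the strip $(0,X)\times\RR$, with Dirichlet boundary conditions. The reference wavenumber is $k$. There are $N=\lfloor kX/\pi\rfloor\ge1$ propagating modes, with profiles $\varphi_j(x)=\sqrt{2/X}\sin(j\pi x/X)$ and wavenumbers $\beta_j=\sqrt{k^2-(j\pi/X)^2}>0$. The thin barrier at $z=0$ has diagonal transmission and reflection matrices
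\begin{equation}\label{eq:barrier}
T_1=(I-iQ)^{-1},\qquad R_1=iQT_1,\qquad Q=\diag(q_j),\qquad q_j=q\,k/\beta_j,
\end{equation}
where $q\ge0$. In the random sections $|z|<L/\epsilon^2$, the squared wavenumber is $k^2[1+\epsilon\nu(x,|z|)]$. The process $\nu$ is bounded, centered, and stationary and mixing in $z$.

We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\|\cdot\|_{\rm op}$ for the operator norm, and $\one$ for the vector of ones. The bar denotes complex conjugation and the star denotes the adjoint. Products of vectors are taken entrywise, and $\av y=N^{-1}\sum_jy_j$.

\subsection{Model of the random sections}\label{sec:model}
Let $\nu_{jl}(z)=\int_0^X\varphi_j\varphi_l\,\nu\,dx$ and $\widehat C_{jl}(\beta)=\int_\RR\EE[\nu_{jl}(0)\nu_{jl}(z)]\cos(\beta z)\,dz$. The backward and forward coupling rates are
\[
B_{jl}=\frac{k^4\widehat C_{jl}(\beta_j+\beta_l)}{4\beta_j\beta_l},\qquad
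F_{jl}=(1-\delta_{jl})\frac{k^4\widehat C_{jl}(\beta_j-\beta_l)}{4\beta_j\beta_l}.
\]
We assume that the numbers $\beta_j+\beta_l$, $j\le l$, and $\beta_j-\beta_l$, $j<l$, are distinct. This excludes countably many frequencies. By the diffusion approximation \cite[Chapters 6 and 20]{FGPS}, \cite{GS}, the propagator of the right section converges in distribution, as $\epsilon\to0$, to the solution at $z=L$ of the Stratonovich equation
\begin{equation}\label{eq:P}
dP=\begin{pmatrix}i\,dH&dK\\ d\bar K&-i\,d\bar H\end{pmatrix}\circ P,\qquad P(0)=I,\qquad
P=\begin{pmatrix}P^a&\bar P^b\\ P^b&\bar P^a\end{pmatrix}.
\end{equation}
Here $K$ is symmetric and $H$ is Hermitian. The entries $K_{jl}$, $j\le l$, and $H_{jl}$, $j<l$, are independent circular complex Brownian motions, with $\EE|K_{jl}(z)|^2=B_{jl}z$ and $\EE|H_{jl}(z)|^2=F_{jl}z$. The diagonal of $H$ is an independent real Brownian motion with drift. This is the regime of \cite[Section 3.4]{BG}, and all our results concern this limit.

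For a diagonal unitary $D$, the map $(H,K)\mapsto(DH\bar D,DKD)$ preserves the law of the noise. Hence the law of $P$ is invariant under conjugation by $\diag(D,\bar D)$. For the same reason, the diagonal of $H$ can be removed by multiplying $P$ on the left by a random matrix $\diag(D,\bar D)$. This only changes phases at the outer end of the section. We may therefore choose the diagonal of $H$ freely, and we set it to zero unless stated otherwise.

The transmissivity of one section, without barrier, is $G(P)=\|(P^a)^{-1}\|^2$. We denote its mean by $g(L)=\EE[G(P(L))]$.

\subsection{Transmission through the system}
Let $\cT$ be the transmission matrix of the symmetric system and $\TT=\EE\|\cT\|^2$ its mean transmissivity. Let $\Ti$ be the same quantity for independent sections, and $\TT_0=\sum_j|T_{1,j}|^2$ the transmissivity of the barrier alone.

If the right section is closed at $z=0$ by a reflection matrix $U$, its reflection matrix seen from outside is
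\begin{equation}\label{eq:S}
S(U)=(P^aU+\bar P^b)(P^bU+\bar P^a)^{-1}.
\end{equation}
It is symmetric and unitary when $U$ is. Waves that are even and odd in $z$ see the barrier as the reflectors $U_1=R_1+T_1$ and $U_2=R_1-T_1=-I$. Superposing them gives
\begin{equation}\label{eq:evenodd}
\cT=\tfrac12(S_1-S_2),\qquad S_1=S(U_1),\quad S_2=S(U_2).
\end{equation}
Expand $S(\diag u)=\sum_{n\in\mathbb N^N}u^nS^{(n)}$, and set $p_n=\EE\|S^{(n)}\|^2$. These numbers do not depend on the barrier. The next theorem, proved in Appendix~\ref{ap:series}, extends \eqref{eq:BG1} to waveguides. Its last inequality extends to all lengths the conclusion of \cite[Proposition 1]{BG}.

\begin{thm}\label{thm:series}
Let $\theta_j=\arcsin|T_{1,j}|$. For all $N$, $L$, $B$, $F$ and $q_j\ge0$,
\[
\TT=\sum_{n\ne0}p_n\sin^2(n\cdot\theta),\qquad \sum_{n\ne0}p_n=g(L),\qquad \sum_nn_jp_n\le1 .
\]
Consequently $\TT\le\min\{g(L),\sum_j\theta_j\}$. For independent sections, $\Ti\le\TT_0$.
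\end{thm}

\subsection{Enhancement up to the localization length}
Let $\Lambda_j=\sum_l(B_{jl}+F_{jl})$ and $M=\diag(\Lambda_j)-F$. The resistance matrix of a section is
\begin{equation}\label{eq:Z}
Z(L)=Z_+Z_-^{-1},\qquad
\begin{pmatrix}Z_+\\ Z_-\end{pmatrix}=\exp\bigg[L\begin{pmatrix}0&M+B\\ M-B&0\end{pmatrix}\bigg]\begin{pmatrix}I\\ I\end{pmatrix}.
\end{equation}
It is symmetric and positive definite (Appendix~\ref{ap:transport}). We will compare $\TT$ with
\begin{equation}\label{eq:Tstar}
\TT_\star=\re\big[\one^T(Z(L)-iQ)^{-1}\one\big].
\end{equation}

We assume that there are a length $\ell$, weights $\sigma_j\ge1$ and a constant $C_0$ such that
\begin{equation}\label{eq:H}
\av\sigma\le C_0,\qquad \frac1{C_0}\le\frac{N\ell B_{jl}}{\sigma_j\sigma_l}\le C_0,\qquad
\frac{N\ell F_{jl}}{\sigma_j\sigma_l}\le C_0,\qquad q_j=q\sigma_j .
\end{equation}
We set $s=L/\ell$ and $\kappa=\av{\sigma^2}$. The length $\ell$ is of the order of the mean free path.

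This assumption covers the usual random media, including their grazing modes. Suppose that $\nu$ is the restriction of a stationary field on $\RR^2$, whose power spectral density is bounded, and bounded below on $[-3k,3k]\times[-2k,2k]$. The function $f=\varphi_j\varphi_l$, extended by zero, satisfies $1\le X\|f\|_{L^2}^2\le3/2$ and $\|f'\|_{L^2}\le2k\|f\|_{L^2}$. Thus at least $5/9$ of its spectral energy lies in $[-3k,3k]$, and $\widehat C_{jl}(\beta)$ is comparable to $1/X$ for $|\beta|\le2k$. Take $\sigma_j=k/\beta_j$ and suppose that $\delta=kX/\pi-N$ is bounded away from zero. Then $\sigma_j^2\le(N+1)/(N+\delta-j)$. Hence \eqref{eq:H} holds with $C_0$ independent of $N$, and $\kappa=O(\log 2N)$.

Our main result is proved in Appendices~\ref{ap:ito}--\ref{ap:main}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:H}. There is a constant $C$, depending only on $C_0$, such that
\begin{equation}\label{eq:main}
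|\TT-\TT_\star|\le C\,\frac{\kappa^2(1+s)}{N}\,\TT_\star
\end{equation}
for all $q\ge0$ and all $N$ and $L$ with $\kappa^2(1+s)\le N$.
\end{thm}

For small $L$ we have $Z=I+2LB+O(L^2)$, and so
\[
\TT_\star=\TT_0-2L\sum_{l,m}B_{lm}\frac{1-q_lq_m}{(1+q_l^2)(1+q_m^2)}+O(L^2).
\]
This is the weak scattering formula of \cite[Theorem 3]{BG}. For long sections, \eqref{eq:Tstar} reduces to a scalar law. Define the transport length and the harmonic mean of the barrier strengths by
\[
\ell_*=2\av{(M+B)^{-1}\one},\qquad \bar q=q/\av{\sigma^{-1}},
\]
and let $s_*=2L/\ell_*$. The next result is proved in Appendix~\ref{ap:cor}.

\begin{cor}\label{cor}
Assume \eqref{eq:H}, with $C_0$ fixed. If $s$ is larger than a constant and $\kappa^2(1+s)\le N$, then uniformly in $q\ge0$,
\begin{equation}\label{eq:ohm}
\TT=\frac{Ns_*}{s_*^2+\bar q^{\,2}}\Big[1+O\Big(\frac1s+\frac{\kappa^2s}N\Big)\Big].
\end{equation}
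If $q\to\infty$ and $\kappa^2q/N\to0$, then
\begin{equation}\label{eq:max}
\sup_{L\ge0}\TT=\Big(\frac12+o(1)\Big)\sum_{j=1}^N|T_{1,j}|.
\end{equation}
This value is reached, to leading order, at $2L=\bar q\ell_*$. At that length, $\TT/\Ti\ge\TT/\TT_0\ge(\frac12-o(1))q$.
\end{cor}

The maximum \eqref{eq:max} does not depend on the statistics of the medium. Equation \eqref{eq:ohm} says that $N/\TT\approx s_*+\bar q^{\,2}/s_*$. This has the form of the scaling model in \cite{CFP,Davy}, with no fitted constant.

The order $s/N$ in \eqref{eq:main} cannot be improved. We see this from a solvable case, treated in Appendix~\ref{ap:sharp}, which extends the strong barrier formula of \cite[Section 2.4]{BG} to $N$ modes.

\begin{prop}\label{prop:sharp}
Let $B_{jl}=(1+\delta_{jl})/[(N+1)\ell]$ and $q_j=q$. Then $\TT_\star=N(1+2s)/[(1+2s)^2+q^2]$, and for all $N$ and $s$,
\[
\lim_{q\to\infty}\frac{\TT}{\TT_0}=\frac{N+2}3\,e^{4s/(N+1)}-\frac{N-1}3\,e^{-2s/(N+1)}\ \ge\ 1+2s+\frac{2s^2}{N+1}.
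\]
\end{prop}

Here $\kappa=1$, and the limiting relative error is at least $2s/[3(N+1)]$ for $s\ge1$. So for bounded weights, both the error and the range of lengths in Theorem~\ref{thm:main} have the optimal order.

\subsection{Enhancement beyond the localization length}
We now fix the waveguide and let $L$ grow. The next theorem, proved in Appendix~\ref{ap:loc}, says that the symmetric system transmits like a single one of its sections.

\begin{thm}\label{thm:loc}
Suppose that $B_{\min}=\min_{j,l}B_{jl}>0$ and $F_{jl}>0$ for $j\ne l$. There are constants $c,C>0$, depending on $N$, $B$, $F$ and $Q$, such that for $L\ge2$,
\[
c\,g(L)\le\TT\le g(L),\qquad c\,g(2L)\le\Ti\le C\,g(2L).
\]
The limit $\gamma=-\lim_{L\to\infty}L^{-1}\log g(L)$ exists, and $B_{\min}/(4N)\le\gamma<\infty$. Thus, for every barrier, $\TT=e^{-\gamma L+o(L)}$ and $\Ti=e^{-2\gamma L+o(L)}$.
\end{thm}

\subsection{Transmission reduced by symmetry}
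We have $\TT>\Ti$ for one mode, near the optimal length, and for very long sections. By \cite[Theorem 3 and Proposition 1]{BG}, this also holds at first order in $L$ when $q>0$ and $B\ne0$. It is natural to expect that $\TT\ge\Ti$ always. This is false, as we show in Appendix~\ref{ap:counter}.

\begin{thm}\label{thm:counter}
There exist a waveguide, a barrier of the form \eqref{eq:barrier}, a random medium $\nu$ and a length $L$ for which $\TT<\Ti$. All the rates $B_{jl}$, and $F_{jl}$ with $j\neq l$, can be taken positive.
\end{thm}

In the example, a mode that crosses the barrier almost freely is backscattered into two grazing modes that the barrier reflects strongly.

\section{Summary}\label{sec:sum}
We have quantified the transmission through a barrier in a mirror symmetric random waveguide without assuming weak scattering. Below the localization length the barrier acts as a reactance, and the largest mean transmissivity is set by the amplitudes, rather than the intensities, that the barrier transmits. Beyond that length, the symmetry halves the decay rate. Symmetry always helps in layered media, but not in every waveguide.

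Two questions remain open. We do not know whether the factor $\kappa^2$ in \eqref{eq:main}, which comes from the grazing modes, can be removed. Also, in the crossover $L\sim N\ell$ we have the exact series of Theorem~\ref{thm:series}, but no closed formula for general barriers.

\appendix
\section{Derivation of the result for layered media}\label{ap:1D}
We prove Theorem~\ref{thm:1D}. Since $|1-w^n|^2=2\re(1-w^n)$ and $(1+w)/(1-w)=-iq$, summing the geometric series in \eqref{eq:BG1} gives
\[
\TT=\frac12\,\EE\Big[\re\frac{|T|^2(1-w)}{1-w+|T|^2w}\Big]=\EE\Big[\re\frac1{Z-iq}\Big].
\]

Multiplying propagators shows that two scatterers with parameters $Z_1,Z_2$ combine into one with parameter $Z_1Z_2+\sqrt{(Z_1^2-1)(Z_2^2-1)}\cos\phi$, where $\phi$ is the round trip phase. The barrier has parameter $1+2q^2$. Let $Z_1$ be the parameter of the left section combined with the barrier. The mean of $1/(a+b\cos\phi)$ is $(a^2-b^2)^{-1/2}$. Averaging the transmitted intensity over the phase of the right section therefore gives $2/(Z_1+Z)$. Averaging over the phase of the left section gives the second formula in \eqref{eq:1D}.

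Let $f(Z)=Z/(Z^2+q^2)$, and let $\Pi$ be the quantity under the square root in \eqref{eq:1D}. Since $Z,Z'\ge1$,
\begin{align*}
ZZ'\Pi-4(Z^2+q^2)(Z'^2+q^2)={}&ZZ'(Z-Z')^2+4q^2(Z^2-1)(Z'^2-1)\\
&+4q^2(1+q^2)(ZZ'-1)\ \ge\ 0 .
\end{align*}
Hence $2/\sqrt\Pi\le\sqrt{f(Z)f(Z')}$, strictly if $Z\ne Z'$. It follows that $\Ti\le(\EE\sqrt{f(Z)})^2\le\TT$, and the first inequality is strict unless $Z$ is deterministic. $\Box$

\section{Derivation of the results for waveguides}

\subsection{Proof of Theorem \ref{thm:series}}\label{ap:series}
The reflection matrix of the section on the side of the barrier is $R=-(\bar P^a)^{-1}P^b$, and $\|R\|_{\rm op}<1$. So $S(\diag u)$ is holomorphic near the closed unit polydisk. By the invariance in section~\ref{sec:model}, the law of $\|S(U_1D)-S(U_2D)\|$ does not depend on the diagonal unitary $D$. We have $U_1U_2^{-1}=\diag(e^{-2i\theta_j})$. Averaging over $D$ in \eqref{eq:evenodd} and using Parseval's identity gives the series.

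On the torus $S$ is unitary, so $\sum_{n\ne0}\|S^{(n)}\|^2=N-\|S(0)\|^2=G(P)$. Moreover, $\sum_nn_j\|S^{(n)}\|^2$ is the mean over the torus of $\Tr(S^*u_j\partial_{u_j}S)=u_j\partial_{u_j}\log\det S$. By \eqref{eq:S}, $\det S$ is a quotient of two affine functions of $u_j$, with no pole in the closed disk. The argument principle shows that the mean is at most one. The bound on $\TT$ follows from $\sin^2x\le\min\{1,x\}$ for $x\ge0$.

Finally, attach an independent random section to any lossless system, and replace $R$ by $\zeta R$. The reflection matrix $\mathcal R(\zeta)$ seen from the opposite end is holomorphic in $|\zeta|\le1$. So the mean of $N-\|\mathcal R(\zeta)\|^2$ over $|\zeta|=1$ is at most $N-\|\mathcal R(0)\|^2$. Since the law of $R$ is invariant under these rotations, attaching the section cannot increase the mean transmissivity. Applying this twice gives $\Ti\le\TT_0$. $\Box$

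\subsection{Evolution of the reflection matrices}\label{ap:ito}
We regard $S(U)$ as a process in $z$. For symmetric $U$ it solves a Riccati equation, whose It\^o form is
\begin{equation}\label{eq:dS}
dS=dK-S\,d\bar K\,S+i\,dH\,S+iS\,d\bar H-\big(\tfrac12(\Lambda_j+\Lambda_l)S_{jl}+F_{jl}S_{jl}\big)_{j,l}\,dz .
\end{equation}
For a process $Y$, we denote by $\cD Y$ the coefficient of $dz$ in its It\^o differential. We denote by $\dot Y$ the martingale part of the differential, with $(dH,dK)$ replaced by an independent copy $(\sH,\sK)$ of $(H(1),K(1))$. The expectation over this copy is $\EE'$.

Let $S_1,S_2$ be two symmetric solutions of \eqref{eq:dS}, and define
\[
\rho_{jl}=S_{1,jl}\bar S_{2,jl},\qquad A=I-S_1\bar S_2,\qquad \cF(\rho)=B+\rho B\rho-M\rho-\rho M .
\]
The product rule gives
\begin{equation}\label{eq:drho}
\cD\rho_{jl}=\cF(\rho)_{jl}-2F_{jl}\rho_{jl}+2\delta_{jl}\sum_aF_{ja}\rho_{ja}+\sum_{a\ne b}B_{ab}S_{1,ja}\bar S_{2,jb}S_{1,lb}\bar S_{2,la}.
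\end{equation}
Fix a vector $v$, and put $\sv=\diag(v)$ and $W=S_1\sv\bar S_2$. The diagonal of $W$ is $\rho v$, and
\begin{align}
v^T[\cD\rho-\cF(\rho)]v&=\sum_{a\ne b}B_{ab}W_{ab}W_{ba}+\sum_{j,l}F_{jl}\rho_{jl}(v_j-v_l)^2,\label{eq:err}\\
\dot W&=(\sK\sv-W\sK)\bar S_2+S_1(\sv\bar\sK-\bar\sK W)+i[\sH,W]+iS_1[\bar\sH,\sv]\bar S_2.\label{eq:Wdot}
\end{align}
The right sides do not change if the same multiple of $I$ is subtracted from $\sv$ and $W$. Using $M\one=B\one$ and $A_{jj}=1-(\rho\one)_j$, we also get
\begin{align}
\cD A_{jj}&=-\sum_lM_{jl}A_{ll}+\EE'(S_1\bar\sK A\sK\bar S_2)_{jj},\label{eq:dA}\\
\cD\Tr A&=-\sum_{j,l}B_{jl}A_{jj}A_{ll}-\sum_{j\ne l}B_{jl}A_{jl}A_{lj},\label{eq:dtr}\\
\Tr\dot A&=-\Tr(\sK\bar S_2A)-\Tr(\bar\sK AS_1).\label{eq:trdot}
\end{align}
The matrices $\bar S_2A$ and $AS_1$ are symmetric. Finally, $\Delta=S_1-S_2$ satisfies
\begin{equation}\label{eq:Ddot}
\dot\Delta=-\Delta\bar\sK S_1-S_2\bar\sK\Delta+i\sH\Delta+i\Delta\bar\sH .
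\end{equation}

\begin{lem}\label{lem:g}
The function $g$ is nonincreasing, and $g(L)\le N\min\{(1+NB_{\min}L)^{-1},\,e^{-B_{\min}L/(4N)}\}$.
\end{lem}
\begin{proof}
Take $S_1=S_2=S(0)$. Then $0<A\le I$ and $\Tr A=G$. By \eqref{eq:dtr}, $\cD G\le-B_{\min}G^2$. This gives the monotonicity and, with Jensen's inequality, the first bound. By \eqref{eq:trdot},
\[
\EE'\dot G^2\ge2B_{\min}\|AS_1\|^2=2B_{\min}\Tr(A^2-A^3)\ge2B_{\min}(G^2/N-G^3).
\]
It\^o's formula gives $\cD\sqrt G\le-B_{\min}\sqrt G/(4N)$. The second bound follows because $G\le\sqrt{NG}$.
\end{proof}

\subsection{Estimates for the transport problem}\label{ap:transport}
Here and in the next two subsections we assume \eqref{eq:H} and take $\ell=1$. The positive constants $c,C$ depend only on $C_0$. Note that $c\sigma_j\le\Lambda_j\le C\sigma_j$.

Consider a particle moving at unit speed in $[0,t]$. Its mode changes from $j$ to $l$ at rate $F_{jl}$ with no change of direction, and at rate $B_{jl}$ with a reversal. It enters at $0$ in mode $j$. Let $r_{jl}(t)$ be the probability that it exits at $0$ in mode $l$, and $\tau=(I-r)\one$ the vector of crossing probabilities. The entries of $\tau$ are positive and nonincreasing in $t$.

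Given $y\in\mathbb C^N$, assign the reward $y_l$ to an exit at $0$ in mode $l$. The expected rewards $f^\pm_j(z)$, starting from $z$ in direction $\pm$, satisfy
\[
\pm\partial_zf^\pm=Mf^\pm-Bf^\mp,\qquad f^-(0)=y,\quad f^+(t)=0,\qquad f^+(z)=r(t-z)f^-(z).
\]
These relations give the classical equation $\partial_tr=\cF(r)$, $r(0)=0$; see \cite{Ch}. So $r$ is symmetric and $\|r\|_{\rm op}<1$. The positive definite matrix $Z=(I+r)(I-r)^{-1}$ solves $\partial_tZ=M+B-Z(M-B)Z$ with $Z(0)=I$, and is therefore the matrix \eqref{eq:Z}.

Let $h=(M+B)^{-1}\one$. We use the pair of dual norms
\[
|y|_t^2=\|y-\av y\one\|^2+\frac{N|\av y|^2}{1+t},\qquad |y|_*^2=\|y-\av y\one\|^2+(1+t)N|\av y|^2 .
\]

\begin{lem}\label{lem:r}
For all $t\ge0$ and $y\in\mathbb C^N$:
\begin{enumerate}
\item[(a)] $\|y\|^2-\|ry\|^2\ge c|y|_t^2$;
\item[(b)] $\|h\|_\infty\le C$, $\ \|Zh-t\one\|_\infty\le C$, $\ \tau_j\le C/(1+t)$, and $|ry|_t\le C|y|_t$;
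\item[(c)] $r_{jl}\le C\min\{\sigma_j,\sigma_l\}/N$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $\partial_z(\|f^+\|^2-\|f^-\|^2)=2\cE$, where
\[
\cE=\sum_{j,l}B_{jl}|f_j^+-f_l^-|^2+\frac12\sum_\pm\sum_{j,l}F_{jl}|f_j^\pm-f_l^\pm|^2 .
\]
Thus $\|y\|^2-\|ry\|^2=\|f^-(t)\|^2+2\int_0^t\cE\,dz$. Let $\phi$ be the mean of $f^+$ with weights $\sigma_j$, and $\psi=\av{f^-}$. The lower bound on $B$ and Jensen's inequality give $\sum_j\sigma_j|f_j^--\phi|^2\le C\cE$. Hence $N|\psi-\phi|^2\le C\cE$, and $\sum_j\sigma_j|f^-_j-\psi|^2\le C\cE$. The equation for $f^-$ and the Cauchy--Schwarz inequality give $\sum_j|\partial_zf_j^-|^2/\sigma_j\le C\cE$. Therefore
\[
\big|\partial_z\|f^--\psi\one\|^2\big|\le C\cE,\qquad N|\partial_z\psi|^2\le C\cE .
\]
Integrating from $t$ to $0$ proves (a).

(b) For real $y$ we have $y^T(M+B)y\ge\frac12\sum B_{jl}(y_j+y_l)^2\ge c\sum\sigma_jy_j^2$. So $h$ is well defined and $\av{\sigma h^2}\le C$. The equation $\Lambda_jh_j=1+((F-B)h)_j$ then gives $|h_j|\le C$. The position of the particle plus $\pm h_j$, according to its direction and mode, is a martingale. Optional stopping gives $(I+r)h=t\tau+e$, with $|e_j|\le\|h\|_\infty\tau_j$. This bounds $t\tau_j$. It also bounds $Zh-t\one=(I-r)^{-1}e$, because $(I-r)^{-1}$ has nonnegative entries and maps $\tau$ to $\one$. The last estimate follows from
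\begin{equation}\label{eq:ry}
\av y\one-ry=\av y\tau-r(y-\av y\one).
\end{equation}

(c) Taking $y=\one$ in (a) gives $\av\tau\ge c/(1+t)$. Since $\partial_t\tau=rB\tau-M\tau\le0$, we have
\[
c\av\tau(r\sigma)_j\le(rB\tau)_j\le\Lambda_j\tau_j .
\]
With (b), this yields $(r\sigma)_j\le C\sigma_j$. The equation for $r$ now gives $\partial_tr_{jl}\le C\sigma_j\sigma_l/N-c(\sigma_j+\sigma_l)r_{jl}$, and (c) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ap:main}
Let $S_1,S_2$ start from $U_1,U_2$. They are symmetric and unitary, so $\|\rho\|_{\rm op}\le1$ by Schur's test. Also $AA^*=A^*A=A+A^*$ and $\Delta=-AS_2$. We set
\[
m_j=2\re A_{jj}=(AA^*)_{jj},\qquad t=L-z,\qquad \chi=\frac1{1+(1+t)\av m},\qquad \Sigma=\diag(\sigma).
\]

\medskip\noindent\emph{Step 1: The interpolation.}
We keep the waves in $[0,z]$ and use the transport problem in $[z,L]$. With $r=r(t)$ and $\rho=\rho(z)$, define vectors $u,v$ by
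\begin{equation}\label{eq:uv}
u=\rho v,\qquad \one-v=r(\one-u),
\end{equation}
and let $y=\one-u$, $\Psi=\one^T(v-u)$ and $\Phi=\re\Psi$. The system has a unique solution because $\|r\rho\|_{\rm op}<1$.

At $z=L$ we have $r=0$ and $\Psi=\Tr A$, so $\Phi(L)=2\|\cT\|^2$. At $z=0$ we have $\rho=U_1\bar U_2$, so $v+u=-iQ(v-u)$. The second equation in \eqref{eq:uv} reads $2\one-(v+u)=Z(v-u)$. Thus $\Phi(0)=2\TT_\star$.

Varying \eqref{eq:uv} and using the symmetry of $r$ and $\rho$, we get
\[
\delta\Psi=-v^T\delta\rho\,v-y^T\delta r\,y .
\]
At fixed $r$ we have $\delta v=\Gamma\,\delta\rho\,v$, with $\Gamma=(I-r\rho)^{-1}r$. The quadratic form $u^TBu+v^TBv-2u^TMv$ does not change when the same multiple of $\one$ is added to $u$ and $v$. Hence $v^T\cF(\rho)v=y^T\cF(r)y$. Since $\Psi$ is holomorphic in $\rho$, It\^o's formula gives
\begin{equation}\label{eq:dPsi}
\cD\Psi=-v^T[\cD\rho-\cF(\rho)]v-\EE'[\xi^T\Gamma\xi],\qquad \xi=\dot\rho\,v .
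\end{equation}
Here $\xi$ is the diagonal of the matrix \eqref{eq:Wdot}.

\medskip\noindent\emph{Step 2: Control by the transmitted power.}
Let $\eta=\av u$, $\tilde v=v-\eta\one$, $\tilde\sv=\diag(\tilde v)$ and $d=\|\tilde v\|_\infty$, and put
\begin{equation}\label{eq:Wt}
\widetilde W=W-\eta I=-\eta A+S_1\tilde\sv\bar S_2 .
\end{equation}
We claim that
\begin{equation}\label{eq:control}
d^2\le C\kappa\Phi/N,\qquad \chi\av m\le C\Phi/N,\qquad |\eta|^2\le C\chi .
\end{equation}
Indeed, expanding the squares gives
\[
2\Phi=\big(\|v\|^2-\|u\|^2\big)+\big(\|y\|^2-\|ry\|^2\big).
\]
The first term is the squared norm of the off-diagonal part of $W$, because $\|W\|=\|v\|$. Lemma~\ref{lem:r}(a) then gives $\|\widetilde W\|^2+|y|_t^2\le C\Phi$. The vector $\tilde v$ equals \eqref{eq:ry}. By Lemma~\ref{lem:r}(b) and (c), the entries of $\tau$ are at most $C/(1+t)$ and the rows of $r$ have squared norm at most $C\kappa/N$. So $\|\tilde v\|^2\le C\Phi$ and $d^2\le C\kappa\Phi/N$. Returning to \eqref{eq:Wt}, and using $\av y=1-\eta$, we obtain
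\begin{equation}\label{eq:eta}
|\eta|^2\av m+\frac{|1-\eta|^2}{1+t}\le\frac{C\Phi}N .
\end{equation}
The minimum of the left side over $\eta$ is $\chi\av m$, which proves the second claim. Finally, $\Psi=\tau^Ty$ and $|\tau|_*^2\le CN/(1+t)$. Since $|y|_t^2\le C\Phi$, this gives $\Phi\le CN/(1+t)$. Then \eqref{eq:eta} bounds both $|\eta|$ and $(1+t)|\eta|^2\av m$, which proves the third claim.

\medskip\noindent\emph{Step 3: The second order term.}
Let $n(\xi)=N^{-1/2}\sum_j\sqrt{\sigma_j}\,|\xi_j|$. We claim that for every vector $\xi$,
\begin{equation}\label{eq:Gamma}
|\xi^T\Gamma\xi|\le C\Big[n(\xi)^2+\frac{1+t}N|\one^T\xi|^2\Big].
\end{equation}
Lemma~\ref{lem:r}(c) gives $|\xi^Tr\xi|+\|r\xi\|^2\le Cn(\xi)^2$. Since $\one^Tr\xi=\one^T\xi-\tau^T\xi$, the quantity $|r\xi|_*^2$ is bounded by the right side of \eqref{eq:Gamma}. Put $a=\Gamma\xi$ and $b=\rho a$, so that $a=r\xi+rb$ and $\|b\|\le\|a\|$. By Lemma~\ref{lem:r}(a) and (b),
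\[
c|b|_t^2\le\|a\|^2-\|a-r\xi\|^2\le2|a|_t|r\xi|_*\le C\big(|r\xi|_*+|b|_t\big)|r\xi|_* .
\]
Thus $|b|_t\le C|r\xi|_*$. The claim follows from $\xi^T\Gamma\xi=\xi^Tr\xi+(r\xi)^Tb$.

\medskip\noindent\emph{Step 4: The drift of $\Psi$.}
Let $\sN$ be any of $\sK,\bar\sK,\sH,\bar\sH$. By \eqref{eq:H}, for all matrices $Y,Y_1,Y_2$,
\begin{align}
\EE'|\Tr(\sN Y)|^2&\le C[Y]^2,\qquad [Y]^2:=\frac1N\sum_{a,b}\sigma_a\sigma_b|Y_{ab}|^2,\label{eq:n1}\\
\EE'|(Y_1\sN Y_2)_{jl}|^2&\le\frac CN(Y_1\Sigma Y_1^*)_{jj}(Y_2^*\Sigma Y_2)_{ll}.\label{eq:n2}
\end{align}
The inequality $2\sigma_a\sigma_b\le\sigma_a^2+\sigma_b^2$ gives
\begin{equation}\label{eq:n3}
[Y]^2\le\kappa\|Y\|_{\rm op}^2,\qquad [A]^2,\ [AS_1]^2,\ [\bar S_2A]^2,\ [\Delta]^2\le\av{\sigma^2m}.
\end{equation}
For the second bound, note that the $j$-th row and the $j$-th column of each of the four matrices have squared norm $m_j$.

We replace $(\sv,W)$ by $(\tilde\sv,\widetilde W)$ in \eqref{eq:err} and \eqref{eq:Wdot}. We have $N^{-1}\sum\sigma_j\sigma_l|\rho_{jl}|\le[S_1][S_2]\le\kappa$ and $\one^T\xi=\Tr\dot W$. So \eqref{eq:Wt}, \eqref{eq:n1} and \eqref{eq:n3} give
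\[
\big|v^T[\cD\rho-\cF(\rho)]v\big|+\EE'|\one^T\xi|^2\le C\big(|\eta|^2\av{\sigma^2m}+\kappa d^2\big).
\]
Each of the eight terms in \eqref{eq:Wdot} has the form $Y_1\sN Y_2$. One factor is a unitary matrix $U$. The other factor $Y$ is either $\widetilde W$ or has operator norm $d$. In both cases
\[
\|\Sigma^{1/2}Y\|^2+\|Y\Sigma^{1/2}\|^2\le CN\big(|\eta|^2\av{\sigma m}+d^2\big).
\]
We use Minkowski's inequality, then \eqref{eq:n2}, and then the Cauchy--Schwarz inequality in $j$, with $\Tr(\Sigma U\Sigma U^*)\le\kappa N$. This yields
\[
\EE'n(\xi)^2\le C\kappa\big(|\eta|^2\av{\sigma m}+d^2\big).
\]
For any $\alpha>0$ we have
\begin{equation}\label{eq:young}
2\kappa\av{\sigma m}\le\alpha\av{\sigma^2m}+\alpha^{-1}\kappa^2\av m .
\end{equation}
Since $1+t\le N$, we conclude from \eqref{eq:dPsi}, \eqref{eq:Gamma} and \eqref{eq:control} that
\begin{equation}\label{eq:drift}
|\cD\Psi|\le C\chi\av{\sigma^2m}+C\kappa^2\Phi/N .
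\end{equation}

\medskip\noindent\emph{Step 5: The grazing modes.}
It remains to control the first term in \eqref{eq:drift}. We multiply \eqref{eq:dA} by $2\sigma_j$, sum over $j$, and take the real part. Writing $\bar S_2=\bar S_1-\bar\Delta$ and using $A+A^*=AA^*$, we get
\[
N\cD\av{\sigma m}=-\sigma^TMm+\EE'\|\Sigma^{1/2}S_1\bar\sK A\|^2-2\re\EE'\Tr(\Sigma S_1\bar\sK A\sK\bar\Delta).
\]
The first term is at most $-cN\av{\sigma^2m}+C\kappa N\av{\sigma m}$. By \eqref{eq:n2} and \eqref{eq:n3},
\[
\EE'\|\Sigma^{1/2}S_1\bar\sK A\|^2\le C\kappa N\av{\sigma m},\qquad
\EE'\|\sK\bar\Delta\Sigma^{1/2}\|^2\le CN\av{\sigma^2m}.
\]
The Cauchy--Schwarz and Young inequalities, applied to the last term, give
\begin{equation}\label{eq:sm}
\cD\av{\sigma m}\le-c\av{\sigma^2m}+C\kappa\av{\sigma m}.
\end{equation}
From \eqref{eq:dtr}, $\sigma_{\max}^2\le\kappa N$ and $(\sum_j\sigma_j|A_{jj}|)^2\le\kappa N\|A\|^2$, we also get $|\cD\av m|\le C\kappa\av m$.

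Next, $N\av{\sigma^pm}=\Tr(\Sigma^p\Delta\Delta^*)$ for $p=0,1$. By \eqref{eq:Ddot}, its noise is a sum of real parts of terms $\Tr(\sN Y)$. Up to constant factors, $Y=U\Delta^*\Sigma^p\Delta$ or $Y=\Delta\Delta^*\Sigma^pU$, with $U$ unitary. The Frobenius norm of a nonnegative matrix is at most its trace. So in both cases $\|\Sigma^{1/2}Y\Sigma^{1/2}\|\le\sigma_{\max}N\av{\sigma^pm}$. By \eqref{eq:n1}, the quadratic variation of $\av{\sigma^pm}$ grows at rate at most $C\kappa\av{\sigma^pm}^2$.

As a function of $z$ and $\mu=\av m$, the weight $\chi$ satisfies $|\partial_z\chi|\le\chi$, $\mu|\partial_\mu\chi|\le\chi$ and $\mu^2|\partial_\mu^2\chi|\le2\chi$. It\^o's formula and \eqref{eq:sm} therefore give
\[
\cD\big(\chi\av{\sigma m}\big)\le\chi\big(-c\av{\sigma^2m}+C\kappa\av{\sigma m}\big).
\]
Using \eqref{eq:young} with a small $\alpha$, and then \eqref{eq:control}, we obtain
\begin{equation}\label{eq:corr}
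\cD\big(\chi\av{\sigma m}\big)\le-c\chi\av{\sigma^2m}+C\kappa^2\Phi/N .
\end{equation}

\medskip\noindent\emph{Step 6: Conclusion.}
At $z=0$, $m_j=4/(1+q^2\sigma_j^2)$ is a nonincreasing function of $\sigma_j$. Chebyshev's sum inequality gives $\av{\sigma m}\le\av\sigma\av m$, so $\chi\av{\sigma m}\le C\Phi(0)/N$ at $z=0$. For fixed $N$ and $L$ all the coefficients are bounded, and we can take expectations in \eqref{eq:corr} and \eqref{eq:drift}. The first bounds the integral of $\EE[\chi\av{\sigma^2m}]$, and the second then gives
\[
|\EE\Phi(z)-\Phi(0)|\le\frac CN\Phi(0)+\frac{C\kappa^2}N\int_0^z\EE\Phi(z')\,dz'.
\]
By Gronwall's lemma, $|\EE\Phi(L)-\Phi(0)|\le[(1+C/N)e^{C\kappa^2L/N}-1]\Phi(0)$. This is \eqref{eq:main}. $\Box$

\subsection{Proof of Corollary \ref{cor}}\label{ap:cor}
We show first that, for all $L$ and $q$,
\begin{equation}\label{eq:zeta}
\zeta:=\frac N{\one^T(Z-iQ)^{-1}\one}=s_*-i\bar q+O(1).
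\end{equation}
By Lemma~\ref{lem:r}(a), the form $I-r^2$ is at least $c$ on $\one^\perp$. So at most one eigenvalue of $r$ has square larger than $1-c$. Such an eigenvalue is positive, by the Perron--Frobenius theorem. Hence $Z\ge cI$, with a new constant. Also $Z\le4(I-r^2)^{-1}$, so by duality $y^*Zy\le C\|y\|^2$ on $\one^\perp$.

We have $\one^Th\ge N^2/[\one^T(M+B)\one]\ge cN$ and $\|h\|_\infty\le C$, so $c\le\ell_*\le C$. Let $\widetilde Z=Z-(s_*/N)\one\one^T$. Then $\widetilde Zh=Zh-L\one$ has bounded entries. Decomposing any vector along $h$ and $\one^\perp$ shows that $\|\widetilde Z\|_{\rm op}\le C$.

Let $J$ solve $(Z-iQ)J=\zeta\one/N$. Then $\one^TJ=1$ and
\[
(\widetilde Z-iQ)J=(\zeta-s_*)\one/N .
\]
Write $J=J_0+J_1$, with $J_0=\sigma^{-1}/(N\av{\sigma^{-1}})$. We have $QJ_0=\bar q\one/N$, $\|J_0\|^2\le C/N$ and $J_1\perp\one$. Multiplying the equation by $J_1^*$ and taking the real part gives $\|J_1\|\le C\|J_0\|$. Multiplying it by $J_0^T$ gives $\zeta-s_*=-i\bar q+NJ_0^T\widetilde ZJ$. This proves \eqref{eq:zeta}. Since $\TT_\star=N\re(1/\zeta)$, equation \eqref{eq:ohm} follows from Theorem~\ref{thm:main}.

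Now let $q\to\infty$, and note that $q\le\bar q\le C_0q$. By \eqref{eq:zeta}, $\TT_\star\le N/[2(\bar q-C)]$ for all $L$, and $\TT_\star\sim N/(2\bar q)$ at $s_*=\bar q$. For $s\le4C_0^2q$, Theorem~\ref{thm:main} gives $\TT\sim\TT_\star$ uniformly. For larger $s$, Theorem~\ref{thm:series} and Lemma~\ref{lem:g} give $\TT\le C_0N/s\le N/(4\bar q)$. Finally, $N/\bar q=\sum_jq_j^{-1}\sim\sum_j|T_{1,j}|$ and $\Ti\le\TT_0\le N/(q\bar q)$. $\Box$

\subsection{Proof of Proposition \ref{prop:sharp}}\label{ap:sharp}
Take $\ell=1$. Since $(M+B)\one=2\one$ and $(M-B)\one=0$, we have $Z\one=(1+2s)\one$, which gives $\TT_\star$. Let $\alpha=\Tr A$. Equations \eqref{eq:dtr} and \eqref{eq:trdot} become
\[
\cD\alpha=-\frac{\alpha^2+\Tr A^2}{N+1},\qquad \EE'\dot\alpha^2=\frac{4\Tr(A^2-A^3)}{N+1}.
\]
By \eqref{eq:dS}, $\Delta$ solves a linear equation with bounded coefficients, with initial value $2T_1$. So $\EE\|A\|^3=O(q^{-3})$ for fixed $N$ and $s$. From $A+A^*=AA^*$ we get $\Tr A^2=-\|A\|^2+O(\|A\|^3)$. Hence $f_1=2\re\EE\alpha=\EE\|A\|^2=4\TT$ and $f_2=-\re\EE\alpha^2$ satisfy
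\[
f_1'=\frac{2(f_1+f_2)}{N+1}+O(q^{-3}),\qquad f_2'=\frac{4f_1}{N+1}+O(q^{-3}).
\]
The initial values are $f_1(0)=4\TT_0$ and $f_2(0)=4N\TT_0+O(q^{-4})$. Solving this system gives the limit. Its Taylor coefficients in $s$ are nonnegative, and the first three are $1$, $2$ and $(2N+6)/(N+1)^2$. $\Box$

\subsection{Proof of Theorem \ref{thm:loc}}\label{ap:loc}
Choose the diagonal of $H$ to be a standard Brownian motion. Then $P$ is a diffusion on the connected group $\cG\cong Sp(2N,\RR)$ of propagators, with a smooth elliptic generator. For bounded continuous $f\ge0$, the function $\EE f(P(t)x)$ is a nonnegative solution of the associated heat equation in $(t,x)$. The parabolic Harnack inequality \cite{Mo} gives, for each compact set $\mathcal K\subset\cG$, a constant $C$ independent of $f$ such that
\begin{equation}\label{eq:harnack}
\EE f(P(t-1)x)\le C\,\EE f(P(t)x'),\qquad x,x'\in\mathcal K,\quad t\ge2 .
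\end{equation}

The group acts on symmetric unitary matrices by \eqref{eq:S}. Its subgroup $SU(1,1)^N$ acts transitively on the pairs of diagonal unitary matrices with invertible difference, and $(U_1,U_2)$ is such a pair. The pairs $(V_1,V_2)$ with $|V_{1,j}-V_{2,j}|\ge1$ for all $j$ are images of $(U_1,U_2)$ under elements of a compact set. For these pairs, \eqref{eq:harnack} gives
\[
\EE\|S(V_1)-S(V_2)\|^2\big|_{z=L-1}\le C\,\TT .
\]
Any two diagonal unitary matrices are separated in this way from a common third one. By the triangle inequality, the bound holds for all pairs. Averaging over independent uniform $V_1,V_2$ and using Theorem~\ref{thm:series} gives $2g(L-1)\le C\,\TT$. The first estimate follows because $g$ is nonincreasing.

Let $P'$ be an independent copy of $P$, and $P_1$ the propagator of the barrier. The mirror image of a section has propagator $\bar P^{-1}$, which has the law of $P$, by reversal of the increments. Thus $\Ti=\EE G(P(L)P_1P'(L))$, while $g(L_1+L_2)=\EE G(P(L_1)P'(L_2))$. Applying \eqref{eq:harnack} conditionally on $P'$ gives $c\,g(2L-1)\le\Ti\le Cg(2L+1)$. This implies the second estimate.

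Next insert $\diag(U,\bar U)$, with $U$ unitary, between two sections of lengths $L_1,L_2\ge1$. By \eqref{eq:harnack}, the mean transmissivity is at most $Cg(L_1+L_2)$. The transmission matrix is $T(I-UR'U^TR)^{-1}UT'$, where $T,T'$ and $R,R'$ are the transmission and inner reflection matrices of the sections. Replace $U$ by $e^{i\phi}U$. By Parseval's identity, the mean square in $\phi$ is at least $\|TUT'\|^2$. The Haar average of this is $\|T\|^2\|T'\|^2/N$. Hence $g(L_1)g(L_2)\le CNg(L_1+L_2)$. Fekete's lemma shows that $\gamma$ exists and is finite, and Lemma~\ref{lem:g} gives its lower bound. $\Box$

\subsection{Proof of Theorem \ref{thm:counter}}\label{ap:counter}
Consider first three modes, labeled $0,1,2$, with $q_0=0$, $q_1=2$ and $q_2=4$. Let $B_{01}=B_{02}=1$, together with their transposes, be the only nonzero rates. Then $P^a$ is block diagonal and $P^b$ is block off-diagonal, for the splitting $\{0\}\cup\{1,2\}$. The inner reflection matrices of the right and left sections have the form
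\[
R=\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix},\qquad R'=\begin{pmatrix}0&\xi'^T\\ \xi'&0\end{pmatrix},\qquad \xi,\xi'\in\mathbb C^2 .
\]
As $L\to0$, $\xi/\sqrt L$ converges in law, with all its moments, to a standard complex Gaussian vector. We have $\xi'=\xi$ for symmetric sections, and otherwise $\xi'$ is an independent copy of $\xi$. Matching the waves at the barrier gives the transmissivity
\[
\Theta(\xi,\xi')=\Tr\big[(I-\bar RR)Y(I-R'\bar R')Y^*\big],\qquad Y=\big[I-R'R-i(I+R')Q(I+R)\big]^{-1}.
\]
It is bounded, and smooth near the origin.

Since mode $0$ does not see the barrier, $\Theta(e^{i\phi}\xi,e^{-i\phi}\xi')=\Theta(\xi,\xi')$. In both settings, $(e^{i\phi}\xi,e^{i\phi}\xi')$ has the law of $(\xi,\xi')$. So only the Taylor terms that are invariant under separate phase rotations of $\xi$ and $\xi'$ contribute to the means. Terms that involve only one of the two vectors cancel in $\TT-\Ti$. The terms of $Y$ of degree at most one in each of $R$ and $R'$ are
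\[
T_1+R_1RT_1+T_1R'R_1+(T_1R'T_1RT_1+R_1RT_1R'R_1).
\]
Therefore the first mixed term that contributes is
\[
\Theta_4=\|RT_1R'\|^2-\|R_1RT_1R'\|^2-\|RT_1R'R_1\|^2+\|T_1R'T_1RT_1+R_1RT_1R'R_1\|^2 .
\]
Let $t=\diag(T_{1,1},T_{1,2})$, $a_j=1/(1+q_j^2)$ and $\omega=\diag(q_1a_1,q_2a_2)$. Substituting the block forms gives
\[
\Theta_4=2\big(\|t\xi\|^2\|t\xi'\|^2+|\xi^Tt\xi'|^2-|\xi^*\omega\xi'|^2\big).
\]
For standard Gaussian vectors, the means of the three terms in parentheses are
\begin{align*}
&\textstyle(\sum a_j)^2+\sum a_j^2,&&\textstyle2\sum a_j,&&\textstyle(\Tr\omega)^2+\Tr\omega^2&&\text{if }\xi'=\xi,\\
&\textstyle(\sum a_j)^2,&&\textstyle\sum a_j,&&\Tr\omega^2&&\text{if they are independent}.
\end{align*}
With $a_1=1/5$ and $a_2=1/17$, we obtain
\[
\TT-\Ti=2L^2\Big[\sum_j(a_j^2+a_j)-\Big(\sum_jq_ja_j\Big)^2\Big]+o(L^2)=-\frac{1464}{7225}L^2+o(L^2).
\]
Fix $L$ such that $\TT<\Ti$. By continuity, this inequality persists when $(q_0,q_1,q_2)$ is close to $(0,2,4)$.

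It remains to realize this example in a waveguide. Take admissible frequencies with $N\to\infty$ and $kX/\pi-N\to1/3$, and choose $q$ such that $q_{N-1}=2$. By \eqref{eq:barrier}, the strengths of the barrier for the modes $1$, $N-1$, $N$ tend to $0$, $2$, $4$. Fix a large $N$.

Let $\nu(x,z)=f(x)\,(\psi*\nu_0)(z)$. Here $f$ is bounded, with $\int f\varphi_1\varphi_l\,dx\ne0$ for $l=N-1,N$. The process $\nu_0$ is bounded, centered and stationary, with finite range of dependence, and its spectral density is positive on $[0,2k]$. The kernel $\psi$ is real, smooth and compactly supported. Its Fourier transform can be given arbitrary real values at the finitely many distinct positive frequencies $\beta_j\pm\beta_l$. We choose them so that $B_{1,N-1}=B_{1,N}=1$ and all the other rates vanish, apart from the transposes of these two. The remaining modes are uncoupled and contribute equally to $\TT$ and $\Ti$. Hence $\TT<\Ti$. Finally, adding to $\nu$ a small independent field with positive spectral density makes all the rates positive. It preserves the strict inequality, because the law of $P(L)$ depends continuously on $B$ and $F$. $\Box$

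\end{document}
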